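\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Kb}{\mathsf{K}^b}
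\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Susp}{\mathsf{Susp}}
\DeclareMathOperator{\susp}{\mathsf{susp}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A wider net for complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a large presilting object $X$ in a compactly generated triangulated category $\sT$ has a complement exactly when $X$ is bounded above and $\sT/\Loc(X)$ contains a large silting object. Neither condition can be dropped, even over a finite-dimensional algebra. We also remove the hypotheses on the ambient category from the two completion theorems of Angeleri H\"ugel, Pauksztello and Vit\'oria. As applications, we construct a large silting object which is not of finite type, and we extend their characterisation of silting-discrete algebras to a class of unbounded complexes.
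\end{abstract}

\maketitle

\section{Introduction}

Completing a partial tilting module to a tilting module is one of the oldest problems in tilting theory. Over a finite-dimensional algebra it can always be done in projective dimension one \cite{Bo81}, and it can be done in any finite projective dimension once infinite-dimensional complements are allowed \cite{AC02}. In silting theory the problem has a \emph{classic} version, for the silting objects of \cite{AI12}, and a \emph{large} version, for those of \cite{NSZ19,PV18}. Classic complements may fail to exist, even when the number of summands is already maximal \cite{Ka23,CT26}. The obstruction is described by the silting reduction of Iyama and Yang \cite{IY18}: under finiteness assumptions, a classic presilting object $X$ of $\sT$ has a complement if and only if $\sT/\thick(X)$ has a classic silting object.

Angeleri H\"ugel, Pauksztello and Vit\'oria \cite{APV} gave a criterion for each version. Write $\sV_X$ for the class of objects $Y$ with $\Hom(X,Y[i])=0$ for all $i>0$. They proved that a large presilting object $X$ in an algebraic, compactly generated triangulated category has a complement if and only if
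\begin{enumerate}[label=(\roman*)]
\item\label{c:int} there are a large silting object $M$ and $n\geq 0$ with $X\in\sV_M$ and $M[n]\in\sV_X$.
\end{enumerate}
Assuming that $\add(T)$ is precovering for every object $T$, they also proved that a classic presilting object $X$ has a complement if and only if
\begin{enumerate}[label=(\roman*),start=2]
\item\label{c:av} there is a classic silting object $M$ with $X\in\sV_M$ such that $\sV_M\cap\sV_X$ is the coaisle of a co-t-structure.
\end{enumerate}

Over a ring $R$, the choice of a shift of $R$ for $M$ in \ref{c:int} settles the large problem for bounded complexes of projectives. For any other complex, \ref{c:int} asks for a silting object within finite distance of $X$, and the criterion does not say whether there is one. Our main result decides the question in terms of $X$ alone. We call $X$ \emph{bounded above} if, for each compact object $P$, we have $\Hom(P,X[i])=0$ for $i\gg0$.

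\begin{introtheorem}[Theorem~\ref{thm:intrinsic}]\label{A}
A large presilting object $X$ in a compactly generated triangulated category $\sT$ has a complement if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is bounded above, and
\item the quotient $\sT/\Loc(X)$ contains a large silting object.
\end{enumerate}
\end{introtheorem}

This is a large counterpart of the criterion of Iyama and Yang, with the extra condition (a). In the derived category of a ring, (b) says that the perpendicular category of $X$ is weakly generated by the bounded above complexes that it contains. This is automatic over hereditary rings and over commutative noetherian rings. One might therefore hope that (a) is always sufficient, or equivalently that the requirement $M[n]\in\sV_X$ can be deleted from \ref{c:int}. This is false.

\begin{introtheorem}[Example~\ref{ex:kronecker} and Theorem~\ref{thm:counter}]\label{B}
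Let $\kk$ be a field with an element of infinite multiplicative order. Over the Kronecker algebra there is a large presilting complex satisfying \textup{(b)} but not \textup{(a)}. Over a certain $\kk$-algebra of dimension $20$ there is one satisfying \textup{(a)} but not \textup{(b)}.
\end{introtheorem}

Our construction of complements does not use an enhancement of $\sT$. It also shows that the criteria of \cite{APV} hold wherever they can be formulated.

\begin{introtheorem}[Theorems~\ref{thm:large} and~\ref{thm:classic}]\label{C}
Condition \ref{c:int} characterises the large presilting objects with a complement in every triangulated category with coproducts. Condition \ref{c:av} characterises the classic presilting objects with a complement in every triangulated category.
\end{introtheorem}

As in \cite{APV}, the complement is a preenvelope with respect to an intersection of two coaisles. We obtain it by running the naive truncation algorithm of \cite{BPP13} indefinitely and passing to the homotopy colimit. Related constructions are Bondarko's joins of perfectly generated weight structures \cite[Corollary 2.3.6]{Bon19} and the homotopy colimits of $n$-silting complexes of Laking and Zvonareva \cite{LZ26}. Bonometti \cite[Theorem 2.10]{Bnm20} glues a presilting object with a silting object of its perpendicular category under additional hypotheses. In Theorem~\ref{A}, no compatibility between these two objects is assumed.

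Finally, it is shown in \cite{APV} that a finite-dimensional algebra $\Lambda$ is silting discrete precisely when all large silting objects in $\Kb(\Proj\Lambda)$ are perfect up to equivalence. Say that a large silting object $M$ is of \emph{bounded type} if $\sV_M$ is an intersection of classes $\sV_P$ with $P$ in $\Kb(\Proj\Lambda)$. No common bound on these complexes is required. This covers all silting objects of finite type, and all those which are coproducts of bounded complexes of projectives.

\begin{introtheorem}[Theorem~\ref{thm:discrete}]\label{D}
A finite-dimensional algebra $\Lambda$ is silting discrete if and only if every large silting object of bounded type in $\sD(\Lambda)$ is equivalent to a perfect complex.
\end{introtheorem}

We have not been able to decide whether the words `of bounded type' can be omitted here. What we prove for arbitrary large silting objects is Proposition~\ref{prop:shadow}.

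Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:presilting} contains the basic construction. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{sec:complements}. In Section~\ref{sec:applications} we apply them to rings and schemes, and we obtain a large silting object which is not of finite type. Sections~\ref{sec:without} and~\ref{sec:discrete} are devoted to Theorems~\ref{B} and~\ref{D}.

\section{Preliminaries}\label{sec:prelim}

Except in \S\ref{sub:classic}, $\sT$ is a triangulated category with set-indexed coproducts. Subcategories are full and closed under isomorphisms, and modules are right modules. For a ring $R$ we write $\sD(R)$ for the unbounded derived category and $\per R$ for the subcategory of perfect complexes.

\subsection{Subcategory constructions}

We write $\sU*\sV$ for the class of objects $Y$ in a triangle $U\to Y\to V\to U[1]$ with $U\in\sU$ and $V\in\sV$. A pair $(\sU,\sV)$ of subcategories closed under summands is a \emph{torsion pair}, with \emph{coaisle} $\sV$, if $\Hom(\sU,\sV)=0$ and $\sT=\sU*\sV$. It is a \emph{t-structure} if $\sU[1]\subseteq\sU$ and a \emph{co-t-structure} if $\sV[1]\subseteq\sV$.

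A subcategory is \emph{suspended} if it is closed under $[1]$, extensions and summands; it is then closed under cones. For a class of objects $\cG$ we denote by $\add(\cG)$, $\susp(\cG)$ and $\thick(\cG)$ its additive, suspended and thick closures, each closed under summands. If closure under coproducts is required as well, we write $\Add(\cG)$, $\Susp(\cG)$ and $\Loc(\cG)$. We set
\begin{align*}
\sV_\cG&=\{Y\mid\Hom(\cG,Y[i])=0\text{ for }i>0\}, & \sU_\cG&=\{Y\mid \Hom(Y,\sV_\cG)=0\},\\
\sW_\cG&=\{Y\mid\Hom(\cG,Y[i])=0\text{ for }i\leq0\}, & \sQ_\cG&=\sV_\cG\cap\sW_\cG=\textstyle\bigcap_{n}\sV_\cG[n].
\end{align*}
The class $\cG$ \emph{weakly generates} $\sT$ if $\sQ_\cG=0$.

\subsection{Preenvelopes and homotopy colimits}

Let $\sV$ be a suspended subcategory. We call an object $P$ of $\sT$ \emph{$\sV$-projective} if $\Hom(P,\sV[1])=0$, that is, if $\sV\subseteq\sV_P$. A \emph{special $\sV$-preenvelope} of $Y$ is a map from $Y$ to an object of $\sV$ whose cone is $\sV$-projective. Thus $Y$ has a special $\sV_\cG$-preenvelope if and only if it lies in $\sU_\cG*\sV_\cG$. An \emph{$\Add(X)$-precover} of $Y$ is a map $X'\to Y$ with $X'\in\Add(X)$ through which all maps $X\to Y$ factor. The evaluation map $X^{(\Hom(X,Y))}\to Y$ is an example.

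The homotopy colimit $Y$ of a sequence $Y_0\to Y_1\to\cdots$ is the cone of the endomorphism $1-\mathrm{shift}$ of $\bigoplus Y_n$. Up to isomorphism it is unchanged by passing to a subsequence \cite[Lemma 1.7.1]{Ne01}. For each object $Z$ there is the Milnor exact sequence
\[
0\to{\varprojlim}^1\Hom(Y_n,Z[-1])\to\Hom(Y,Z)\to\varprojlim\Hom(Y_n,Z)\to0.
\]

\begin{lemma}\label{lem:hocolim}
Let $\sV$ be suspended. Suppose that $Y_0$ and the cones of all maps $Y_n\to Y_{n+1}$ are $\sV$-projective. Then the homotopy colimit $Y$ is $\sV$-projective, and every map from $Y_0$ to an object of $\sV$ factors through $Y$.
\end{lemma}

\begin{proof}
Let $V\in\sV$. All $Y_n$ are $\sV$-projective, and all maps $\Hom(Y_{n+1},V)\to\Hom(Y_n,V)$ are surjective. Apply the Milnor sequence with $Z=V[1]$ and with $Z=V$.
\end{proof}

\subsection{Compact generation}\label{sub:compact}

Suppose that $\sT$ is compactly generated, and let $\cG$ be a weakly generating set of compact objects. We use the following standard facts.
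\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The compact objects form the subcategory $\thick(\cG)$, the category $\sT$ has products, and every cohomological functor on $\sT$ taking coproducts to products is representable \cite{Ne01}.
\item\label{C2} We have $\sT=\sU_\cG*\sV_\cG$ \cite[Theorem 4.3]{AI12}.
\item\label{C3} For every object $X$, the pair $(\Loc(X),\sQ_X)$ is a torsion pair; see \cite[Theorem 2.7]{AMV20}. Hence $\sQ_X\simeq\sT/\Loc(X)$, and the inclusion of $\sQ_X$ has a left adjoint $\lambda$. If $\sQ_X$ is closed under coproducts, adjunction shows that $\lambda\cG$ is a weakly generating set of compact objects of $\sQ_X$.
\end{enumerate}
The \emph{reduced product} of objects $Y_n$, $n\geq0$, is the cone $Z$ of $\bigoplus Y_n\to\prod Y_n$. It is unchanged by deleting finitely many $Y_n$, and for compact $P$ we have
\begin{equation}\label{eq:reduced}
\Hom(P,Z)\cong\textstyle\prod_n\Hom(P,Y_n)\big/\bigoplus_n\Hom(P,Y_n).
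\end{equation}

\section{Presilting objects and preenvelopes}\label{sec:presilting}

\subsection{Large (pre)silting objects}

We follow the terminology of \cite{APV}.

\begin{definition}
An object $X$ is \emph{large presilting} if $\sV_X$ contains $X$ and is closed under coproducts. It is \emph{large silting} if $(\sV_X,\sW_X)$ is a t-structure. Two such objects $X$ and $X'$ are \emph{equivalent} if $\Add(X)=\Add(X')$. A \emph{complement} of $X$ is an object $C$ such that $X\oplus C$ is large silting.
\end{definition}

A large silting object is large presilting and weakly generates $\sT$. The next two lemmas are known in various forms; see \cite{NSZ19,Br24} and \cite[Lemma 3.7 and Proposition 3.8]{AMV20}. We give proofs, since it matters for us which assumptions on $\sT$ they need.

\begin{lemma}\label{lem:aisle}
Let $\sV$ be a suspended subcategory closed under coproducts, and let $S\in\sV$ be $\sV$-projective. Then $\sT=\Susp(S)*\sW_S$. In particular, $\sV_M=\Susp(M)$ for every large silting object $M$.
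\end{lemma}

\begin{proof}
Given $Y=Y_0$, let $Y_{n+1}$ be the cone of an $\Add(S[n])$-precover of $Y_n$. By induction, $\Hom(S[i],Y_n)=0$ for $0\leq i<n$. The octahedral axiom gives a sequence $0=F_0\to F_1\to\cdots$ and compatible maps $f_n\colon F_n\to Y$ with cone $Y_n$, such that the cone of $F_n\to F_{n+1}$ lies in $\Add(S[n])$. The homotopy colimit $F$ lies in $\Susp(S)$, and the $f_n$ extend to a map $f\colon F\to Y$.

Fix $m$. The cone of $\bigoplus_nF_{\min(n,m)}\to\bigoplus_nF_n$ lies in $\sV[m]$, so $\Hom(S[i],-)$ inverts this map for $i\leq m-2$. Comparing the two homotopy colimit triangles by the five lemma, we see that it also inverts $F_m\to F$ for $i\leq m-2$. Now $\Hom(S[i],f_m)$ is surjective for $0\leq i<m$ and injective for $-1\leq i<m-1$. Since $m$ is arbitrary, $\Hom(S[i],f)$ is surjective for $i\geq0$ and injective for $i\geq-1$. So the cone of $f$ lies in $\sW_S$.

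For the last claim take $S=M$ and $\sV=\sV_M$. If $Y\in\sV_M$, the cone of $f$ lies in $\sV_M\cap\sW_M=0$.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $X$ be a large presilting object and let $m\geq0$.
\begin{enumerate}
\item We have $\sV_X[-m]\subseteq\Add(X[-m])*\cdots*\Add(X[-1])*\sV_X$. So every object of $\sV_X[-m]$ has a special $\sV_X$-preenvelope with cone in $\thick(\Add X)$.
\item The $\sV_X$-projective objects in $\sV_X$ form the subcategory $\Add(X)$. Those in $\sV_X[-m]$ lie in $\thick(\Add X)$.
\item If $\sT$ is compactly generated, then $\sT=\sU_X*\sV_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y\in\sV_X$, the cone of an $\Add(X)$-precover of $Y$ lies in $\sV_X[1]$. Iteration gives (1). If $Y$ is moreover $\sV_X$-projective, this precover splits, which gives the first part of (2). The second part follows by applying the first to the codomain of the preenvelope in (1).

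For (3), note that $\sV_X*\sU_X\subseteq\sU_X*\sV_X$, because $\Hom(\sU_X,\sV_X[1])=0$. Hence $\sU_X*\sV_X$ is closed under extensions, and it is also closed under coproducts. So $\bigcap_n(\sU_X*\sV_X)[n]$ is a localising subcategory. By (1) it contains $\sV_X$, and therefore both $X$ and $\sQ_X$. It equals $\sT$ by \ref{C3}.
\end{proof}

\subsection{Alternating preenvelopes}

All our large complements come from the following proposition. The object $G$ in it need not be presilting.

\begin{proposition}\label{prop:key}
Let $X$ be a large presilting object, and let $G$ be a weak generator such that $\sV_G$ contains $X$ and is closed under coproducts. Assume that
\begin{enumerate}
\item $\sV:=\sV_G\cap\sV_X$ weakly generates $\sT$;
\item $G$ lies in a subcategory $\sC$ each of whose objects has a special $\sV_G$-preenvelope and a special $\sV_X$-preenvelope with codomains in $\sC$.
\end{enumerate}
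Then $X$ has a complement $C$ with $\sV_{X\oplus C}=\sV$.
\end{proposition}

\begin{proof}
Choose a sequence $G=Y_0\to Y_1\to Y_2\to\cdots$ in $\sC$ whose maps are alternately special $\sV_X$-preenvelopes and special $\sV_G$-preenvelopes. Let $C$ be its homotopy colimit and put $S=X\oplus C$.

{\bf Step 1:} {\it The object $S$ lies in $\sV$ and is $\sV$-projective.}

Both $\sV_X$ and $\sV_G$ are closed under coproducts and cones, hence under homotopy colimits. Each contains a subsequence of the $Y_n$, so $C\in\sV$. The object $G$ and the cones of the maps in the sequence are $\sV$-projective. By Lemma~\ref{lem:hocolim}, so is $C$, and every map from $G$ to an object of $\sV$ factors through $C$. The claim for $X$ is clear.

{\bf Step 2:} {\it We have $\sV\cap\sW_S=0$.}

Let $Y\in\sV\cap\sW_S$. Then $\Hom(X,Y)=0=\Hom(C,Y)$, and so $\Hom(G,Y)=0$ by the factorisation property. Thus $Y[-1]$ again lies in $\sV\cap\sW_S$. By induction $Y\in\bigcap_n\sV_G[n]=0$.

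{\bf Step 3:} {\it The object $S$ is large silting and $\sV_S=\sV$.}

By Lemma~\ref{lem:aisle}, every $Y$ lies in a triangle $F\to Y\to W\to F[1]$ with $F\in\Susp(S)\subseteq\sV$ and $W\in\sW_S$. If $Y\in\sV$, then $W=0$ by Step 2. Hence $\sV=\Susp(S)$, and $(\sV,\sW_S)$ is a t-structure. As $\sV$ weakly generates $\sT$, so does $S$. Finally, if $Y\in\sV_S$, then $W\in\sV_S\cap\sW_S=0$, and so $Y\in\sV$.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Categories with coproducts}

For algebraic, compactly generated categories the following is \cite[Theorem 4.6]{APV}.

\begin{theorem}\label{thm:large}
Let $X$ be a large presilting object in a triangulated category with coproducts. The following are equivalent.
\begin{enumerate}
\item $X$ has a complement.
\item $X\in\thick(\Add M)$ for some large silting object $M$.
\item $X\in\sV_M$ and $M[n]\in\sV_X$ for some large silting object $M$ and some $n\geq0$.
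\end{enumerate}
For $M$ as in \textup{(3)} there is a complement $C$ with $\sV_{X\oplus C}=\sV_M\cap\sV_X$ and $\thick(\Add(X\oplus C))=\thick(\Add M)$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Take $M=X\oplus C$ for a complement $C$.

(2) $\Rightarrow$ (3): The objects $Y$ with $\Hom(M,Y[i])=0=\Hom(Y,M[i])$ for $i\gg0$ form a thick subcategory containing $\Add(M)$. So (3) holds for a shift of $M$.

(3) $\Rightarrow$ (1): Put $\sV=\sV_M\cap\sV_X$. Since $\sV_M=\Susp(M)$, we have
\[
\sV_M[n]\subseteq\sV\subseteq\sV_M .
\]
In particular $\sV$ weakly generates $\sT$. The subcategory $\sC=\bigcup_m\sV[-m]$ is thick and contains $\Add(M)$ and $\Add(X)$. By Lemma~\ref{lem:tower}(1), applied to $M$ and to $X$, it satisfies condition (2) of Proposition~\ref{prop:key} with $G=M$. We obtain a large silting object $S=X\oplus C$ with $\sV_S=\sV$.

By the displayed inclusions, $M$ is a $\sV_S$-projective object in $\sV_S[-n]$, and $S[-n]$ is a $\sV_M$-projective object in $\sV_M[-n]$. The equality of thick subcategories now follows from Lemma~\ref{lem:tower}(2), applied to coproducts of copies of these objects.
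\end{proof}

\subsection{Classic presilting objects}\label{sub:classic}

In this subsection $\sT$ is any triangulated category. A subcategory $\mathsf{M}=\add(\mathsf{M})$ is \emph{classic presilting} if $\mathsf{M}\subseteq\sV_{\mathsf{M}}$, and \emph{classic silting} if in addition $\thick(\mathsf{M})=\sT$. The same terms are applied to an object $M$ by way of $\add(M)$.

A co-t-structure $(\sU,\sV)$ is \emph{bounded} if $\bigcup_n\sU[n]=\sT=\bigcup_n\sV[n]$. By \cite[Corollary 5.8]{MSSS13}, the coheart $\sU[1]\cap\sV$ of a bounded co-t-structure is a classic silting subcategory. Moreover, for a classic silting object $M$, the pair $(\sU_M,\sV_M)$ is a bounded co-t-structure with $\sV_M=\susp(M)$. These facts are enough to remove the precovering hypothesis from \cite[Theorem 4.11]{APV}.

\begin{theorem}\label{thm:classic}
A classic presilting object $X$ in a triangulated category is a summand of a classic silting object if and only if condition \ref{c:av} holds.
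\end{theorem}

\begin{proof}
If $X$ is a summand of a classic silting object $M$, then $\sV_M\cap\sV_X=\sV_M$, and \ref{c:av} holds.

Conversely, let $M$ be as in \ref{c:av}, and let $(\sU,\sV)$ be the co-t-structure with $\sV=\sV_M\cap\sV_X$. As $X\in\thick(M)$, we have $M[n]\in\sV_X$ for some $n\geq0$, and so $\sV_M[n]\subseteq\sV\subseteq\sV_M$. Hence $(\sU,\sV)$ is bounded. Its coheart is thus a classic silting subcategory, and it contains $X$. The object $M$ lies in the thick closure of finitely many objects of the coheart. If $C$ is their direct sum, then $X\oplus C$ is classic silting.
\end{proof}

\subsection{An intrinsic criterion}

For the rest of this section, $\sT$ is compactly generated and $\cG_0$ is a weakly generating set of compact objects. A \emph{shift} of $\cG_0$ is a set $\cG=\{P[-n_P]\mid P\in\cG_0\}$ with $n_P\in\bZ$. Increasing the integers $n_P$ enlarges $\sV_\cG$.

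\begin{lemma}\label{lem:above}
If $M$ is large silting and $P$ is compact, then $\Hom(P,\sV_M[n])=0$ for $n\gg0$. In particular, $\sV_M\subseteq\sV_\cG$ for some shift $\cG$ of $\cG_0$.
\end{lemma}

\begin{proof}
Otherwise there are $Y_n\in\sV_M[n]$ with $\Hom(P,Y_n)\neq0$ for all $n\geq0$. Their reduced product $Z$ is nonzero by \eqref{eq:reduced}. But $\sV_M[m]$ contains almost all $Y_n$ and is closed under products, coproducts and cones. Hence $Z\in\bigcap_m\sV_M[m]=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $X$ be large presilting. The triangulated category $\sQ_X$ contains a large silting object if and only if it is weakly generated by $\sV_\cG\cap\sQ_X$ for some shift $\cG$ of $\cG_0$.
\end{lemma}

\begin{proof}
The subcategory $\sQ_X$ is closed under coproducts. By \ref{C3} it is compactly generated by $\lambda\cG$, for any shift $\cG$. The class $\sV_{\lambda\cG}$, formed in $\sQ_X$, equals $\sV_\cG\cap\sQ_X$. Necessity is therefore Lemma~\ref{lem:above} for the category $\sQ_X$. For sufficiency, apply Proposition~\ref{prop:key} in $\sQ_X$ to the presilting object $0$ and the coproduct of the objects of $\lambda\cG$. Its condition (2) holds by \ref{C2}.
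\end{proof}

\begin{theorem}\label{thm:intrinsic}
Let $X$ be a large presilting object in a compactly generated triangulated category $\sT$. The following are equivalent.
\begin{enumerate}
\item $X$ has a complement.
\item $X$ is bounded above, and $\sQ_X\simeq\sT/\Loc(X)$ contains a large silting object.
\item There is a weakly generating set $\cG$ of compact objects such that $X\in\sV_\cG$ and $\sV_\cG\cap\sV_X$ weakly generates $\sT$.
\end{enumerate}
For $\cG$ as in \textup{(3)} there is a complement $C$ with $\sV_{X\oplus C}=\sV_\cG\cap\sV_X$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): Let $M=X\oplus C$ be large silting. By Lemma~\ref{lem:above}, $X$ is bounded above and $\sV_M\subseteq\sV_\cG$ for a shift $\cG$ of $\cG_0$. By Lemma~\ref{lem:quotient} it suffices to show that $\sV_M\cap\sQ_X$ weakly generates $\sQ_X$.

Let $0\neq Z\in\sQ_X$. After shifting $Z$ we may assume that $\Hom(M,Z)\neq0$. Take a triangle $F\to Z\to W\to F[1]$ with $F\in\sV_M$ and $W\in\sW_M$. Its first map is nonzero. We have $F\in\sV_M\subseteq\sV_X$. We also have $F\in\sW_X$, since both $W[-1]$ and $Z$ lie in $\sW_X$. So $F\in\sV_M\cap\sQ_X$, as required.

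(2) $\Rightarrow$ (3): Choose $\cG$ as in Lemma~\ref{lem:quotient}. Since $X$ is bounded above, we can increase the integers $n_P$ so that $X\in\sV_\cG$. Then $\sV=\sV_\cG\cap\sV_X$ contains $X$, whence $\sQ_{\sV}\subseteq\sQ_X$. It also contains $\sV_\cG\cap\sQ_X$, whence $\sQ_\sV=0$.

(3) $\Rightarrow$ (1): Apply Proposition~\ref{prop:key} to $X$ and the coproduct of the objects of $\cG$. We may take $\sC=\sT$, by \ref{C2} and Lemma~\ref{lem:tower}(3).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Categories with a compact generator}

\begin{corollary}\label{cor:single}
Let $\sT$ have a compact weak generator $G$, and let $X$ be large presilting. Then $\sQ_X$ contains a large silting object if and only if it is weakly generated by those of its objects which are bounded above in $\sT$. If this holds and $X\in\sV_G$, then $X$ has a complement $C$ with $\sV_{X\oplus C}=\sV_G\cap\sV_X$.
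\end{corollary}

\begin{proof}
By \ref{C1}, the bounded above objects are the shifts of the objects of $\sV_G$. Use Lemma~\ref{lem:quotient} with $\cG_0=\{G\}$, and the last two parts of the preceding proof with $\cG=\{G\}$.
\end{proof}

\begin{corollary}\label{cor:rings}
Let $R$ be a right hereditary ring or a commutative noetherian ring, and let $X\in\sD(R)$ be large presilting. Then $\sQ_X$ contains a large silting object. Hence $X$ has a complement if and only if $H^i(X)=0$ for $i\gg0$.
\end{corollary}

\begin{proof}
In both cases $\sQ_X$ is weakly generated by the modules that it contains. In the hereditary case, every complex is the direct sum of its shifted cohomology modules. In the commutative noetherian case, every localising subcategory is generated by the residue fields that it contains \cite[Theorem 2.8]{Ne92}.
\end{proof}

The next result does not require a silting object to be given in advance.

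\begin{corollary}
Let $\sT$ have a compact weak generator $G$ with $\Hom(G,G[i])=0$ for $i\gg0$. Then every compact object $X$ with $X\in\sV_X$ is a summand of a large silting object.
\end{corollary}

\begin{proof}
The object $X$ is large presilting and lies in $\thick(G)$. After shifting $G$ we have $X\in\sV_G$, and $G[n]\in\sV_G\cap\sV_X$ for $n\gg0$. So Theorem~\ref{thm:intrinsic}(3) holds.
\end{proof}

This applies to $\sD_{\mathrm{qc}}(Y)$ for every quasi-compact, quasi-separated scheme $Y$, by \cite[\S3.1]{BV03}. It also applies to modules over any $A_\infty$ ring spectrum whose homotopy groups are bounded below.

\subsection{A silting object which is not of finite type}

\begin{definition}
A large silting object $M$ in $\sD(R)$ is of \emph{finite type} if $\sV_M=\sV_\cG$ for a set $\cG\subseteq\per R$. It is of \emph{bounded type} if $\sV_M=\sV_\cG$ for a set $\cG\subseteq\Kb(\Proj R)$.
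\end{definition}

Large silting objects in $\Kb(\Proj R)$ are of finite type \cite{MV18}; for unbounded ones of finite type see \cite{AH21}. We now complete an unbounded presilting object to show that finite type is not automatic. The modules in the perpendicular category below are analogues of the ephemeral persistence modules of \cite{CCS16}.

\begin{proposition}
Over any field $\kk$ there is an algebra $R$ with a large silting object of bounded type which is not of finite type.
\end{proposition}

\begin{proof}
The letters $a,b,c,d,d'$ denote dyadic rationals in $[0,1)$. Let $R$ have a basis consisting of $1$ and elements $e_{ab}$ for $a\leq b$, with $e_{ab}e_{cd}=\delta_{bc}e_{ad}$. The $e_{ab}$ with $a<b$ span a nil ideal $\mathfrak{j}$. Put $R_a=e_{aa}\mathfrak{j}$, and write $h^j_a(Y)=\Hom(R_a,Y[j])$ for $Y\in\sD(R)$.

The module $R_a$ is the union of the projective modules $e_{ab}R\cong e_{bb}R$ as $b$ decreases to $a$. So it has projective dimension at most one, and there are exact sequences
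\begin{equation}\label{eq:milnor}
0\to{\varprojlim_{b>a}}^1H^{j-1}(Y)e_{bb}\to h^j_a(Y)\to\varprojlim_{b>a}H^j(Y)e_{bb}\to0 .
\end{equation}
For $a<b<c$, the embeddings $e_{cc}R\to R_b\to e_{bb}R\to R_a$ induce maps
\begin{equation}\label{eq:interleave}
h^j_a(Y)\to H^j(Y)e_{bb}\to h^j_b(Y)\to H^j(Y)e_{cc}.
\end{equation}
Let $2^{\ell(d)}$ be the denominator of $d$ in lowest terms. For $d\neq0$ put $d^-=d-2^{-\ell(d)}$, so that $\ell(d^-)<\ell(d)$, and let $B_d$ be the cokernel of $R_d\to R_{d^-}$. Define
\[
X=R_0\oplus\bigoplus_{d\neq0}B_d[\ell(d)].
\]

{\bf Step 1:} {\it The class $\sV_X$ is closed under coproducts.}

For $Y\in\sV_X$ the map $h^j_{d^-}(Y)\to h^j_d(Y)$ is bijective whenever $j>-\ell(d)$. Fix $a$ and $j$, and let $n\geq\max(\ell(a),-j)$. If $a<b<a+2^{-n}$, then $\ell(b)>n$ and $a\leq b^-$. By induction on $\ell(b)$, the map $h^j_a(Y)\to h^j_b(Y)$ is bijective for these $b$. By \eqref{eq:interleave}, the inverse system $H^j(Y)e_{bb}$ on this interval is the direct sum of the constant system $h^j_a(Y)$ and a system with zero transition maps.

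The interval does not depend on $Y$. So \eqref{eq:milnor} shows that every $h^j_a$ preserves coproducts of objects of $\sV_X$. By the five lemma the same is true of $\Hom(B_d,-[j])$, and the claim follows.

{\bf Step 2:} {\it The object $X$ lies in $\sV_X$.}

By Step 1 we may check this on summands. By \eqref{eq:milnor}, $h^j_a(R_c)$ is $\kk$ if $j=0$ and $c\leq a$, and is zero otherwise. Hence all summands of $X$ lie in $\sV_{R_0}$. It also follows that $\Hom(B_d,R_c[j])$ is $\kk$ if $j=1$ and $d^-<c\leq d$, and is zero otherwise. In particular it vanishes for $c=0$, and $\Hom(B_d,B_{d'}[j])=0$ for $j\geq2$.

It remains to show that $\Hom(B_d,B_{d'}[j])=0$ for $j>\ell(d')-\ell(d)$. If $\ell(d')>\ell(d)$, this has just been seen. If $d'=d$, the group is $\Hom(B_d,R_d[j+1])$, which vanishes for $j>0$. In all other cases neither $d'$ nor $(d')^-$ lies in $(d^-,d]$, and the group vanishes for all $j$.

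{\bf Step 3:} {\it Completion of $X$.}

A complex $Y$ lies in $\sQ_X$ if and only if all $h^j_a(Y)$ vanish. By \eqref{eq:milnor} and \eqref{eq:interleave}, this means that $H^*(Y)\mathfrak{j}=0$. Thus $\sQ_X$ is closed under the standard truncations, and it is weakly generated by its bounded above objects. Corollary~\ref{cor:single} gives a large silting object $M$ with $\sV_M=\sV_R\cap\sV_X$. It is of bounded type.

Let $P$ be perfect with $\sV_M\subseteq\sV_P$, and put $P^*=\RHom_R(P,R)$. Since $R/\mathfrak{j}\in\sV_M$, the complex $R/\mathfrak{j}\otimes^{\mathbf L}_RP^*$ has no cohomology in positive degrees. The top cohomology of $P^*$ is finitely generated, so by Nakayama's lemma $P^*$ has none either. Hence $\sV_R\subseteq\sV_P$. If $M$ were of finite type, we would have $\sV_M=\sV_R$. But $R_{1/2}\notin\sV_X$, because $\Hom(B_{1/2},R_{1/2}[1])\neq0$.
\end{proof}

\section{Presilting objects without complements}\label{sec:without}

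In this section $\kk$ is a field and $q\in\kk^\times$ is not a root of unity.

\subsection{The Kronecker algebra}

Let $K$ be the Kronecker algebra, with arrows $x$ and $y$. Let $\sigma$ be the automorphism which fixes the vertices and $x$ and sends $y$ to $qy$. For a $K$-module $B$ and $w\in\bZ$, let $B^{(w)}$ be the space $B$ on which $u\in K$ acts as $\sigma^{-w}(u)$.

Let $N$ be the simple regular module $\kk\rightrightarrows\kk$ on which both arrows act as the identity, and let $N_\infty$ be its Pr\"ufer module. Thus $N_\infty$ is the union of a chain $N=N_1\subset N_2\subset\cdots$ with all factors isomorphic to $N$, and $N_\infty/N\cong N_\infty$. The modules $N^{(w)}$ lie in pairwise different homogeneous tubes, so
\begin{equation}\label{eq:tubes}
\Hom_{\sD(K)}(N^{(v)},N_\infty^{(w)}[i])=\begin{cases}\kk&\text{if $v=w$ and $i=0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:prufer}
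If a triangle functor $\Phi\colon\sD(K)\to\sT$ preserves coproducts, then $\sV_{\Phi N_\infty}=\sV_{\Phi N}$.
\end{lemma}

\begin{proof}
The triangle $N\to N_\infty\to N_\infty\to N[1]$ gives $\sV_{\Phi N_\infty}\subseteq\sV_{\Phi N}$. Conversely, $\Phi N_\infty$ is the homotopy colimit of the $\Phi N_r$, so it is $\sV_{\Phi N}$-projective by Lemma~\ref{lem:hocolim}.
\end{proof}

\begin{example}\label{ex:kronecker}
Let $X=\bigoplus_{n\geq0}N_\infty^{(n)}[-n]$. By Lemma~\ref{lem:prufer}, $\sV_X=\sV_\cG$ for the set $\cG$ of compact objects $N^{(n)}[-n]$. This class is closed under coproducts, and it contains $X$ by \eqref{eq:tubes}. So $X$ is large presilting. By Corollary~\ref{cor:rings}, $\sQ_X$ contains a large silting object, but $X$ has no complement.
\end{example}

\subsection{A bounded above example}

We first work with graded modules. Let $A$ be the algebra with vertices $1$ and $2$, arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$, and the relation $\alpha\beta=0$, where paths are read from left to right. It has dimension $5$. Grade it by $|\alpha|=0$ and $|\beta|=1$, and let $A\langle w\rangle$ be the free graded module generated in degree $w$. These modules compactly generate the derived category $\sD(\Gr A)$ of graded modules.

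Let $L_w$ and $L'_w$ be the simple modules in degree $w$ at the vertices $1$ and $2$, with projective covers $P_w$ and $P'_w$. Let $I_w$ be the injective envelope of $L_w$. These modules are uniserial, with the following composition factors from top to socle:
\[
P_w\colon\ L_w,\,L'_w;\qquad P'_w\colon\ L'_w,\,L_{w+1},\,L'_{w+1};\qquad I_w\colon\ L'_{w-1},\,L_w.
\]
The injective envelope of $L'_w$ is $P'_{w-1}$. For $n\geq0$ define complexes
\begin{align*}
E_n&=(P_1\to P'_0\to P'_{-1}\to\cdots\to P'_{-n}\to P_{-n}),\\
J&=(I_1\to P'_{-1}\to P'_{-2}\to\cdots),
\end{align*}
with $P_{-n}$ and $I_1$ in cohomological degree $0$. Each arrow is a nonzero map, which is unique up to a scalar. From the composition series one reads off the nonzero cohomology:
\begin{equation}\label{eq:cohomology}
H^{-j}(E_n)=L_{j-n}\quad(0\leq j\leq n),\qquad H^j(J)=L_{1-j}\quad(j\geq0).
\end{equation}

\begin{lemma}\label{lem:graded}
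The object $E=\bigoplus_{n\geq0}E_n$ is large presilting in $\sD(\Gr A)$, and $J\in\sQ_E$. If $Y\in\sQ_E$ and $H^i(Y)=0$ for $i\gg0$, then $\Hom(Y,J)=0$.
\end{lemma}

\begin{proof}
Each $E_n$ is compact, so $\sV_E$ is closed under coproducts. For $w\leq0$, the only term of $E_n$ which can map nontrivially to $L_w$ is the one in degree $0$. Hence $L_w\in\sV_E$ for $w\leq0$, and $E\in\sV_E$ by \eqref{eq:cohomology}.

By \eqref{eq:cohomology} and induction, the $E_n$ and the $L_w$ with $w\leq0$ have the same thick closure. So $Y\in\sQ_E$ if and only if $\Hom(L_w,Y[i])=0$ for all $w\leq0$ and all $i$. Now $J$ is a bounded below complex of injectives, and no $L_w$ with $w\leq0$ embeds in any of its terms. Thus $J\in\sQ_E$.

The Nakayama functor takes the projective resolution $P_{w+1}\to P'_w\to P_w$ of $L_w$ to the complex $I_{w+1}\to P'_{w-1}\to I_w$, which is isomorphic to $L_{w+1}[2]$ in $\sD(\Gr A)$. Hence $\Hom(Y,L_{w+1}[2])$ is the $\kk$-dual of $\Hom(L_w,Y)$ for every $Y$. If $Y\in\sQ_E$, it follows that $\Hom(Y,L_w[i])=0$ for all $w\leq1$ and all $i$. By \eqref{eq:cohomology} we get $\Hom(Y,\tau^{\leq m}J)=0$ for all $m$. This group is $\Hom(Y,J)$ if $Y$ has no cohomology above degree $m$.
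\end{proof}

To pass to ungraded modules, we use the tubes of $K$ to keep the different degrees apart. The use of a parameter of infinite order to kill extensions goes back to Schulz \cite{Sc86}. Let $\Lambda$ be the twisted tensor product \cite{BO08} of $A$ and $K$: it is the space $A\otimes_\kk K$, of dimension $20$, with
\[
(a\otimes u)(a'\otimes u')=aa'\otimes\sigma^{|a'|}(u)u'.
\]
For a graded $A$-module $Y$ and a $K$-module $B$, let $Y\boxtimes B$ be the space $Y\otimes_\kk B$ with $\Lambda$-action
\[
(z\otimes b)(a\otimes u)=za\otimes b\,\sigma^{-|z|-|a|}(u).
\]
This construction is exact and preserves coproducts in each variable, so it passes to derived categories.

\begin{theorem}\label{thm:counter}
The object $X=E\boxtimes N_\infty$ is large presilting in $\sD(\Lambda)$ and satisfies $H^i(X)=0$ for $i>0$. The category $\sQ_X$ contains no large silting object, and $X$ has no complement.
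\end{theorem}

\begin{proof}
The vanishing of cohomology follows from \eqref{eq:cohomology}. By \ref{C1}, the functor $-\boxtimes N$ has a right adjoint $\rho\colon\sD(\Lambda)\to\sD(\Gr A)$.

{\bf Step 1:} {\it The functor $\rho$ preserves coproducts, takes $\sD^{\leq m}(\Lambda)$ into $\sD^{\leq m+1}(\Gr A)$, and satisfies $\rho(Y\boxtimes N_\infty)\cong Y$ for all $Y$.}

The algebra $\Lambda$ is free as a left module over its subalgebra $K$. The map $b\otimes r\mapsto(1\otimes b)r$ is an isomorphism $N^{(w)}\otimes_K\Lambda\to A\langle w\rangle\boxtimes N$. Hence the degree $w$ part of the cohomology of $\rho Z$ is
\[
H^i(\rho Z)_w\cong\Hom_{\sD(\Lambda)}(A\langle w\rangle\boxtimes N,Z[i])\cong\Hom_{\sD(K)}(N^{(w)},Z[i]).
\]
The first two claims follow, since $N^{(w)}$ is finite dimensional of projective dimension one.

As a complex of $K$-modules, $Y\boxtimes N_\infty$ is $\bigoplus_vY_v\otimes_\kk N_\infty^{(v)}$. Consider the map $Y\to\rho(Y\boxtimes N_\infty)$ adjoint to the inclusion $Y\boxtimes N\to Y\boxtimes N_\infty$. It sends the class of a cocycle $z$ of $Y_w$ to the map $b\mapsto z\otimes b$ on $N^{(w)}$. By \eqref{eq:tubes} it is bijective on cohomology.

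{\bf Step 2:} {\it The object $X$ is large presilting, and $\sQ_X=\rho^{-1}(\sQ_E)$.}

Lemma~\ref{lem:prufer} for the functor $E\boxtimes-$ and adjunction give
\[
\sV_X=\sV_{E\boxtimes N}=\rho^{-1}(\sV_E).
\]
By Step 1 and Lemma~\ref{lem:graded}, this class is closed under coproducts and contains $X$. Intersecting its shifts gives the formula for $\sQ_X$.

{\bf Step 3:} {\it The bounded above objects of $\sQ_X$ do not weakly generate $\sQ_X$.}

The functor $\Hom(\rho(-),J)$ on $\sQ_X$ is cohomological and takes coproducts to products. By \ref{C3} and \ref{C1} it is represented by some $Z\in\sQ_X$. The object $J\boxtimes N_\infty$ lies in $\sQ_X$, and the value of the functor on it is $\End(J)\neq0$. So $Z\neq0$. On the other hand, if $Y\in\sQ_X$ is bounded above, then $\Hom(Y,Z)=\Hom(\rho Y,J)=0$ by Step 1 and Lemma~\ref{lem:graded}.

The theorem now follows from Corollary~\ref{cor:single} and Theorem~\ref{thm:intrinsic}.
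\end{proof}

\section{Silting-discrete algebras}\label{sec:discrete}

Let $\Lambda$ now be any finite-dimensional algebra over any field $\kk$. It is \emph{silting discrete} if, for each classic silting object $S$ of $\per\Lambda$ and each $n$, there are up to equivalence only finitely many classic silting objects $S'$ with $\sV_S[n]\subseteq\sV_{S'}\subseteq\sV_S$. We build on the following result.

\begin{theorem}[{\cite[Theorem 6.5]{APV}}]\label{thm:APV}
The algebra $\Lambda$ is silting discrete exactly when each large silting object of $\sD(\Lambda)$ belonging to $\Kb(\Proj\Lambda)$ is equivalent to a perfect complex.
\end{theorem}

We also use \cite[Theorem 1.3]{HKM02}: for a compact silting object $S$, the functor $\Hom(S,-)$ identifies the heart $\sH_S=\sV_S\cap\sW_S[1]$ with $\Mod\End(S)$.

The next proposition makes no assumption on $M$. The reduced product in Step 2 is modelled on an argument of Rickard \cite{Ri19}.

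\begin{proposition}\label{prop:shadow}
Let $\Lambda$ be silting discrete, and let $M$ be a large silting object of $\sD(\Lambda)$. There is a perfect silting object $S$ with $\sV_M\subseteq\sV_S$ such that every $\sV_M$-projective object of $\Kb(\Proj\Lambda)$ is $\sV_S$-projective.
\end{proposition}

\begin{proof}
Let $\cS$ be the class of $\sV_M$-projective perfect complexes; it is closed under $[-1]$. By Lemma~\ref{lem:above} we may shift $M$ so that $\Lambda\in\cS$. For $n\geq0$, let $\cS_n$ consist of the objects of $\cS$ whose minimal complex of projectives lies in degrees $\geq-n$.

{\bf Step 1:} {\it We have $\sV_{\cS_n}=\sV_{S_n}$ for a perfect silting object $S_n$.}

We have $\sV_\Lambda[n]\subseteq\sV_{\cS_n}\subseteq\sV_\Lambda$. Theorem~\ref{thm:intrinsic}, applied to $X=0$ and a skeleton of $\cS_n$, gives a large silting object $S_n$ with $\sV_{S_n}=\sV_{\cS_n}$. The object $S_n[-n]$ is $\sV_\Lambda$-projective and lies in $\sV_\Lambda[-n]$. So $S_n\in\Kb(\Proj\Lambda)$ by Lemma~\ref{lem:tower}(2), and we may take it to be perfect by Theorem~\ref{thm:APV}.

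{\bf Step 2:} {\it We have $\cS=\cS_n$ for some $n$.}

Suppose not. For each $i\geq0$ there is then a minimal complex $P_i\in\cS$ whose lowest nonzero term lies in a degree $-d_i\leq-i$. Let $\nu$ be the Nakayama functor and put $Z_i=\nu P_i[-d_i]$. This is a minimal complex of injectives starting in degree $0$, so $H^0(Z_i)\neq0$. By \eqref{eq:reduced}, the reduced product $Z$ of the $Z_i$ is nonzero.

Fix $n\geq0$ and $j<n$. For $i\geq n$ the complex $P_i[n-d_i]$ lies in $\cS_n$. Since $S_n\in\sV_{\cS_n}$, we get
\[
\Hom(S_n,Z_i[j])\cong\Hom_\kk\big(\Hom(P_i[j-d_i],S_n),\kk\big)=0.
\]
As $S_n$ is compact, \eqref{eq:reduced} gives $\Hom(S_n,Z[j])=0$. Thus $Z[j]\in\sW_{S_n}$ for all $j<n$. But $M\in\sV_M\subseteq\sV_{S_n}$, and so $\Hom(M,Z[j])=0$ for $j<n$. Since $n$ is arbitrary, $Z\in\sQ_M=0$, a contradiction.

By Steps 1 and 2 there is a basic perfect silting object $S$ with $\sV_S=\sV_\cS\supseteq\sV_M$. Put $\Gamma=\End(S)$ and $H=\Hom(S,-)$.

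{\bf Step 3:} {\it Every simple $\Gamma$-module is a quotient of $H(M)$.}

Write $S=S'\oplus S''$ with $S'$ indecomposable, and suppose that the top of $H(S')$ is not a quotient of $H(M)$. The radical of $\Gamma$ is nilpotent, so $H(M)$ is generated by $H(S'')$. Hence every map $S'\to M$ factors through an object of $\add(S'')$.

Let $f$ be a left $\add(S'')$-approximation of $S'$, with cone $C$. Then $\Hom(f,M)$ is surjective, and since $M\in\sV_S$ we get $M\in\sV_C$. As $C$ is compact, $\sV_M=\Susp(M)\subseteq\sV_C$. So $C\in\cS$, and therefore $\Hom(C,S'[1])=0$. Thus $f$ is a split monomorphism, which is impossible because $S$ is basic.

{\bf Step 4:} {\it If $P\in\Kb(\Proj\Lambda)$ is $\sV_M$-projective, then it is $\sV_S$-projective.}

Since $\sV_S\subseteq\sV_\Lambda$, we have $\Hom(P,\sV_S[j])=0$ for $j\gg0$. We descend on $j$. Let $j\geq1$ and assume that $\Hom(P,\sV_S[j+1])=0$. Then $\Hom(P,-[j])$ is right exact on $\sH_S\simeq\Mod\Gamma$, and its value on an object $Y\in\sV_S$ equals its value on the cohomology object $H(Y)\in\sH_S$.

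This functor vanishes on $M^{(I)}$ for every set $I$, hence on $H(M)^{(I)}$. By Step 3 and right exactness it vanishes on all semisimple modules. As $\Gamma$ has finite Loewy length, it vanishes on $\sH_S$, and therefore on $\sV_S$.
\end{proof}

\begin{theorem}\label{thm:discrete}
The algebra $\Lambda$ is silting discrete if and only if every large silting object of bounded type in $\sD(\Lambda)$ is equivalent to a perfect complex.
\end{theorem}

\begin{proof}
Let $\Lambda$ be silting discrete, and let $M$ be large silting with $\sV_M=\sV_\cG$ for a set $\cG\subseteq\Kb(\Proj\Lambda)$. For $S$ as in Proposition~\ref{prop:shadow} we have $\sV_M\subseteq\sV_S\subseteq\sV_\cG=\sV_M$. Hence $\Add(M)=\Add(S)$ by Lemma~\ref{lem:tower}(2). The converse follows from Theorem~\ref{thm:APV}, since large silting objects in $\Kb(\Proj\Lambda)$ are of bounded type.
\end{proof}

\begin{remark}
To remove the assumption of bounded type, one would have to show that the inclusion $\sV_M\subseteq\sV_S$ in Proposition~\ref{prop:shadow} is always an equality. We do not know this even for local algebras.
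\end{remark}

\end{document}
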